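\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\pt}{\widehat{\otimes}_\pi}
\newcommand{\st}{\widehat{\bigotimes}^{k,s}_{\pi_{k,s}}}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathfrak A}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Triple tensor products of $C^*$-algebras]{Triple tensor products of $C^*$-algebras, biduals and approximation of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup proved that the natural map from the projective tensor product of two $C^*$-algebras to their injective tensor product is one-to-one. We show that this fails for three factors, already for $\mathcal L(\ell_2)\pt\mathcal L(\ell_2)\pt\mathcal L(\ell_2)$. For any finite family of von Neumann algebras, the map is one-to-one exactly when at most two of them are not subhomogeneous.

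This allows us to decide, for every $C^*$-algebra $\A$ and every degree $k$, whether the Aron--Berner extension embeds the $k$-th symmetric projective tensor product of $\A^{**}$ into the bidual of that of $\A$. For $k=2$ it always does so, isometrically and with locally complemented range. For $k\ge3$ the canonical map is injective if and only if $\A$ is subhomogeneous. In particular it has a nonzero kernel for the space of compact operators, and some cubic polynomial on $\mathcal L(\ell_2)$ cannot be approximated on compact sets by polynomials of finite type.
\end{abstract}

\maketitle

\section*{Introduction}

A Banach space and its bidual have the same local structure. To carry this principle over to polynomials one uses the Aron--Berner extension, which defines a canonical contraction
$$
\Theta_k:\st X^{**}\longrightarrow\Big(\st X\Big)^{**}.
$$
This map underlies the study of the biduals of spaces of polynomials, of $Q$-reflexivity and of unique norm preserving extensions. Following work of Jaramillo, Prieto and Zalduendo \cite{JPZ}, Cabello S\'anchez and Garc\'{\i}a \cite{CG} showed that it is an embedding with locally complemented range when $X^{**}$ has the bounded approximation property. Dimant, Galicer and Garc\'{\i}a \cite{DGG} proved the same for all finitely generated symmetric tensor norms.

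The most classical space left out by these theorems is $\mathcal K(\ell_2)$. It is an $M$-ideal in its bidual $\mathcal L(\ell_2)$, which fails the approximation property by a theorem of Szankowski \cite{Sz}. In degree two this failure does no harm. The noncommutative Grothendieck theorem factors every bilinear form on $C^*$-algebras through a Hilbert space, where it can be approximated. Haagerup \cite{H} deduced that $\A\pt\mathfrak B\to\A\widehat\otimes_\varepsilon\mathfrak B$ is one-to-one for \emph{all} $C^*$-algebras $\A$ and $\mathfrak B$. For the same reason $\A^{**}\pt\mathfrak B^{**}$ embeds in $(\A\pt\mathfrak B)^{**}$. This was proved with lower bound $1/4$ by Kumar and Sinclair \cite{KS} and with $1/2$ by Kumar and Rajpal \cite{KR}; see also \cite[Cor.~4]{CG} and \cite[Section~3]{DGG}.

So $C^*$-algebras behave in degree two as if they had the approximation property, and one may ask whether they do so in every degree. We have not found this question treated in the literature, and the known counterexamples do not bear on it. Those to trilinear Grothendieck inequalities (see \cite{P,BP}) live on algebras with the approximation property. Those to approximation, including the recent ones of de Laat \cite{dL} and of Huang and Xu \cite{HX}, pair a space with its \emph{dual}. Haagerup's theorem also shows that a trilinear counterexample cannot factor through a Hilbert space in even one of its variables.

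Our main result, Theorem \ref{main}, answers the question in the negative: \emph{there is a nonzero element of $\mathcal L(\ell_2)\pt\mathcal L(\ell_2)\pt\mathcal L(\ell_2)$ on which every product of three linear functionals vanishes}. From it we obtain in Theorem \ref{poly} the complete picture for polynomials. On a $C^*$-algebra, $\Theta_2$ is always an isometry with locally complemented range. For $k\ge3$, $\Theta_k$ is injective only for subhomogeneous algebras, that is, only when the bidual has the approximation property. Thus, within this class, the hypothesis of \cite{CG,DGG} is superfluous in degree two and necessary in every higher degree.

The tensor is a limit of averages whose successive differences are summable, a scheme that goes back to Enflo \cite{E}. From Szankowski \cite{Sz} (see also \cite{HX}) we take the idea of letting row and column labels of finer levels govern the geometry of a coarser one. The new difficulty is to find a bounded form that detects the limit, a role played in those papers by the trace. Our form is the integral of a product of three functions. We bound it by writing it as the trace of a product of three matrices, whose singular values we count with a matrix variant of the leftover hash lemma \cite{ILL}.

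Section 1 collects notation and known results. Section 2 describes a class of function lattices that are complemented in $\mathcal L(\ell_2)$. In Section 3 we construct three such lattices and the tensor, and in Section 4 we prove that the tensor is not zero. Section 5 contains the applications to operator algebras and polynomials. We refer to \cite{DF,F} for tensor products and to \cite{BO} for $C^*$-algebras.

\section{Preliminaries}

All Banach spaces are complex. We write $\mathcal P(^kX)=(\st X)^*$ for the space of continuous $k$-homogeneous polynomials on $X$, $\check P$ for the symmetric $k$-linear form of $P$, and $\overline P\in\mathcal P(^kX^{**})$ for its Aron--Berner extension. The map $\Theta_k$ is given by $\Theta_k(v)(P)=\langle\overline P,v\rangle$. A multilinear form or a polynomial is of \emph{finite type} if it is a finite sum of products of continuous linear functionals. AP and MAP stand for the approximation property and its metric version.

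We call $u\in X_1\pt\cdots\pt X_k$ \emph{null} if every form of finite type vanishes on it, that is, if its image in the injective tensor product is zero. Tensor products of operators preserve null tensors. We shall use two more elementary facts.
\begin{enumerate}
\item[(N1)] To see that $u$ is null it suffices to test it on $\phi_1\otimes\cdots\otimes\phi_k$ with each $\phi_i$ in a set that separates the points of $X_i$. Indeed, the vector $(\mathrm{id}\otimes\phi_2\otimes\cdots\otimes\phi_k)u$ is then zero, so $\phi_1$ may be arbitrary, and so on.
\item[(N2)] The forms that vanish on a given $u$ are closed under pointwise limits of bounded nets, since $u$ is an absolutely convergent series of elementary tensors.
\end{enumerate}

Let $\M$ be the $\ell_\infty$-sum of the matrix algebras $M_d$, $d\ge1$. A $C^*$-algebra is \emph{subhomogeneous} if its irreducible representations have bounded finite dimension; this holds for $\A$ if and only if it holds for $\A^{**}$. We need the following known results.
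\begin{enumerate}
\item[(K1)] A subhomogeneous von Neumann algebra is a finite sum of algebras $M_d(C(K))$, and so has the MAP. Any other von Neumann algebra contains a normally embedded copy of $\M$ (see \cite{W,BO}). Since $\M$ is injective, this copy is the range of a contractive projection.
\item[(K2)] Every bounded bilinear form on a pair of $C^*$-algebras factors through a Hilbert space, and their projective tensor product has no nonzero null element \cite{H}.
\item[(K3)] Every bounded multilinear form on $C^*$-algebras has a bounded, separately normal extension to the biduals \cite{JKR}. For $P\in\mathcal P(^k\A)$, this extension of $\check P$ is therefore the symmetric form of $\overline P$.
\item[(K4)] If $X^{**}$ has the MAP, then $\Theta_k$ is an isometry with locally $1$-complemented range; that is, $\Theta_k^*$ has a contractive linear right inverse \cite[Th.~3.3]{DGG}.
\item[(K5)] Let $(\beta_{st})$ be a real $d\times d$ matrix whose rows and columns have Euclidean norm at most $1$, and let $\varepsilon_{st}$ be independent random signs. Then $\E\|(\varepsilon_{st}\beta_{st})\|\le3+C\max|\beta_{st}|\sqrt{\log d}$, with $C$ absolute \cite[Section~3]{BvH}.
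\end{enumerate}
For a matrix, $\|\cdot\|_p$ is the Schatten norm. For a function, $\|\cdot\|_2$ is the $L_2$ norm with respect to the underlying probability.

\section{Row and column lattices}

Let $(\Omega,\mu)$ be a finite or countable product of finite sets, each with its uniform probability. A \emph{cylinder function} is one that depends on finitely many factors. Let $\R$ and $\C$ be $\sigma$-algebras, each generated by a family of cylinder functions. We denote by $X(\R,\C)$ the Banach lattice of all $f\in L_2(\mu)$ for which
$$
\|f\|=\max\Big\{\big\|\E(|f|^2\mid\R)\big\|_\infty,\ \big\|\E(|f|^2\mid\C)\big\|_\infty\Big\}^{1/2}
$$
is finite. Thus $\|f\|\le1$ means that
\begin{equation}\label{ball}
\int_E|f|^2\,d\mu\le\mu(E)\qquad\text{for all }E\in\R\cup\C .
\end{equation}
The next result is of a known kind; for Schatten classes compare \cite{LP,Sc}.

\begin{proposition}\label{compl}
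There are operators $\Phi:X(\R,\C)\to\M$ and $\Psi:\M\to X(\R,\C)$ such that $\Psi\Phi$ is the identity, $\|\Phi\|\le16$ and $\|\Psi\|\le1$.
\end{proposition}

\begin{proof}
Suppose first that $\Omega$ is finite, and let $d$ be a large multiple of $|\Omega|\cdot|\Omega|!$. Divide the rows of a $d\times d$ matrix into groups of size $d\mu(r)$, indexed by the atoms $r$ of $\R$. Divide the columns in the same way using the atoms $c$ of $\C$. When $r\cap c\ne\emptyset$, split the block $r\times c$ into sets $\Delta_\omega$, $\omega\in r\cap c$, placing the position $(s,t)$ according to $s+t$ modulo $|r\cap c|$. Each row and each column of the block meets all these sets equally.

Given signs $\varepsilon_{st}$, let $\Phi f\in M_d$ have the entry
$$
\varepsilon_{st}\big(d\mu(\omega)/|\Delta_\omega|\big)^{1/2}f(\omega)\qquad\text{at }(s,t)\in\Delta_\omega,
$$
and zeros elsewhere. The squared Euclidean norms of its rows and columns are the values of $\E(|f|^2\mid\R)$ and $\E(|f|^2\mid\C)$. In particular $\Phi$ is an isometry from $L_2(\mu)$ into $M_d$ with the norm $d^{-1/2}\|\cdot\|_2$. Let $\Psi$ be its Hilbert space adjoint, so that $\Psi\Phi=\mathrm{id}$. If $p_r$ is the projection onto the rows of the group $r$, then
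$$
\|\one_r\Psi x\|_2^2=\|\Psi(p_rx)\|_2^2\le d^{-1}\|p_rx\|_2^2\le\mu(r)\|x\|^2 .
$$
The same holds for columns, so $\|\Psi\|\le1$.

Now choose the signs at random and fix a real $f$ with $\|f\|\le1$. The entries of $\Phi f$ are $O(d^{-1/2})$, so (K5) gives $\E\|\Phi f\|\le3+o(1)$ as $d\to\infty$. Moreover, $\|\Phi f\|$ is a convex $O(d^{-1/2})$-Lipschitz function of the signs. By Talagrand's concentration inequality \cite{T}, $\|\Phi f\|\le4$ with probability tending to $1$. Applying this to a finite $\frac12$-net of the real unit ball, we get signs for which $\Phi$ has norm at most $8$ on real functions, and at most $16$ on complex ones.

In general, let $\mathcal G_N$ be the algebra generated by the first $N$ factors. Take $\Phi_N,\Psi_N$ as above for the lattice $X_N$ of $\mathcal G_N$-measurable functions defined by $\R\cap\mathcal G_N$ and $\C\cap\mathcal G_N$, with strictly increasing sizes $d_N$. By Jensen's inequality, $\E(\cdot\mid\mathcal G_N)$ is a contraction from $X(\R,\C)$ to $X_N$. Let $\Phi f$ have the component $\Phi_N\E(f\mid\mathcal G_N)$ in $M_{d_N}$, and zero in the other summands. Let $\Psi x$ be the weak limit in $L_2(\mu)$ of $\Psi_Nx_{d_N}$ along a free ultrafilter. If $\|x\|\le1$, weak lower semicontinuity shows that $\Psi x$ satisfies \eqref{ball} for the cylinder sets of $\R$ and of $\C$, and hence for all their sets. Finally, $\Psi\Phi f=f$ because $\E(f\mid\mathcal G_N)\to f$ in $L_2(\mu)$.
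\end{proof}

\section{Three lattices and a null tensor}

The construction proceeds by levels. At level $n$ we use the field $F_n$ with $2^{8n}$ elements, the space $Z_n$ of $2\times2$ matrices over $F_n$, an index set $J_n$ with $2^{3n}$ elements, and the number $q_n=2^{8n^4}$. It is essential in the next lemma that $|J_n|$ is much larger than the number of bits needed to describe a point of $V_n$.

\begin{lemma}\label{block}
There are finite dimensional $F_n$-vector spaces $V_n,B_n,Y_n$, with $\log_2|V_n|$ and $\log_2|B_n|$ both $O(n^44^n)$, subspaces $H_j\subset V_n$ $(j\in J_n)$ of index at least $q_n$, and linear surjections
$$
M_h:V_n\to Y_n\quad(h\in\{0,1\}^{J_n}),\qquad L_b:V_n\to Z_n\quad(b\in B_n),
$$
with the following properties.
\begin{enumerate}
\item[$(a)$] If $h_j=1$, then $M_h(H_j)=Y_n$. If $h_j=0$, then $M_h(H_j)$ has index $q_n$ in $Y_n$.
\item[$(b)$] $L_b(H_j)\ne Z_n$ for all $b$ and $j$.
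\item[$(c)$] For every nontrivial character $\chi$ of $Z_n$ there is $j\in J_n$ such that $v\mapsto\E_{b\in B_n}\chi(L_bv)$ vanishes outside a union of $|Z_n|$ cosets of $H_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_n$, $\rho=2^n$ and $G=F^{n^3}$, so that $|G|=q_n$. Let $J_n$ be the set of pairs $(r,s)$ with $1\le r\le\rho$ and $1\le s\le\rho^2$. Let $U_r$ be the space of families $x_r=(x_{r,t})_{1\le t\le\rho,\,t\ne r}$ in $G$, and let $U'_s=G$. Put
$$
V_n=Z_n\oplus\bigoplus_rU_r\oplus\bigoplus_sU'_s,\qquad H_{(r,s)}=U_r\oplus U'_s,\qquad Y_n=G^\rho .
$$
For $v=(\zeta,(x_r),(y_s))$ define
$$
(M_hv)_t=\sum_{r\ne t}x_{r,t}+\sum_sh_{(t,s)}y_s\qquad(1\le t\le\rho).
$$
This map is onto. On $H_{(r,s)}$ its $r$-th component is $h_{(r,s)}y_s$, while the other components can be prescribed freely through $x_r$. This proves $(a)$.

Let $B_n$ be the space of linear maps $V_n\to F^2$. The bounds on the sizes and on the index are clear. Choose pairwise linearly independent vectors $e_1,\dots,e_{\rho^2}\in F^2$, identify $Z_n$ with $F^2\otimes F^2$, and set
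$$
L_bv=\zeta+\sum_re_r\otimes b(x_r)+\sum_sb(y_s)\otimes e_s .
$$
Then $L_b$ is onto, and it maps $H_{(r,s)}$ into the three dimensional space $e_r\otimes F^2+F^2\otimes e_s$. This proves $(b)$.

A nontrivial character of $Z_n$ has the form $\psi\circ\phi$, where $\psi$ is a nontrivial additive character of $F$ and $\phi\neq0$ is an $F$-linear functional. We have $\phi(e_r\otimes\cdot)=0$ for at most one $r$, and $\phi(\cdot\otimes e_s)=0$ for at most one $s$. Choose $j=(r,s)$ so as to include these exceptional indices, if they exist. If $v\notin Z_n\oplus H_j$, then $b\mapsto\phi(L_bv)$ is a nonconstant affine function, so its values are equidistributed in $F$. This proves $(c)$.
\end{proof}

We denote by $\mathcal A_n$ the family of all cosets of the subspaces $H_j$, $j\in J_n$. It is a union of $|J_n|$ partitions of $V_n$.

\subsection*{The probability spaces}
Fix an integer $n_0\ge40$, large enough for the choice of labels below. Only levels $n\ge n_0$ are used. The index $i$ runs over $\mathbb Z/3\mathbb Z$, and $I_i$ is the set of levels congruent to $i$ modulo $3$. At level $n$ there are five \emph{coordinates},
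$$
a_n',a_n''\in V_n,\qquad b_n\in B_n,\qquad z_n',z_n''\in Z_n .
$$
We call $a_n',b_n,z_n'$ \emph{row coordinates} and $a_n'',z_n''$ \emph{column coordinates}, and we write
$$
a_n=a_n'+a_n'',\qquad z_n=z_n'+z_n''.
$$
Let $\Lambda_i$ be the product space with coordinates $a_n',a_n''$ for $n\in I_i$ and $b_n,z_n',z_n''$ for $n\in I_{i-1}$. Define
\begin{align*}
\Omega_i&=\{\omega\in\Lambda_i\times\Lambda_{i+1}:\ z_n=L_{b_n}a_n\text{ for all }n\in I_i\},\\
\Omega&=\{\omega\in\Lambda_0\times\Lambda_1\times\Lambda_2:\ z_n=L_{b_n}a_n\text{ for all }n\}.
\end{align*}
Each of these is a product of finite sets, one for each level. We give them the products $\mu_i$ and $\nu$ of the uniform probabilities.

Every coordinate occurs in exactly two of the spaces $\Omega_i$. At a level $n\in I_i$, the space $\Omega_i$ carries all five coordinates, $\Omega_{i-1}$ carries only $a_n',a_n''$, and $\Omega_{i+1}$ carries only $b_n,z_n',z_n''$. Since every $L_b$ is onto, the projection $\Omega\to\Omega_i$ sends $\nu$ to $\mu_i$.

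\subsection*{The labels and the lattices}
Fix bases over $\mathbb F_2$, so that each coordinate becomes a string of bits. For $n\in I_i$, the \emph{bits assigned to $n$} are the bits of those coordinates of $\Lambda_i$ that have level in $\{n+1,\dots,n+6\}$ and are row coordinates if $n$ is odd, column coordinates if $n$ is even. Every bit of level at least $n_0+6$ is assigned to exactly one $n$, because six consecutive integers realize all residues modulo $2$ and $3$.

There are $O(n^44^n)$ bits assigned to $n$. We take $n_0$ so large that this number is always at most $|J_n|/2$. List these bits and their complements, and pad the list with zeros. This gives a function
$$
h^n=(h^n_j)_{j\in J_n}:\Lambda_i\to\{0,1\}^{J_n}.
$$
On $\Omega_i$ we now define the cylinder functions
$$
c_n=M_{h^n}(a_n)\quad(n\in I_i),\qquad c_n=M_{1-h^n}(a_n)\quad(n\in I_{i+1}).
$$
So the two spaces that carry $a_n$ use complementary labels. Let $\R_i$ be generated by the row coordinates of $\Omega_i$ and the functions $c_n$ with $n$ odd. Let $\C_i$ be generated by the column coordinates and the functions $c_n$ with $n$ even. Our lattices are
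$$
X_i=X(\R_i,\C_i)\subset L_2(\mu_i).
$$

\begin{lemma}\label{estimates}
Conditional expectations of cylinder functions with respect to $\R_i$ or $\C_i$ are cylinder functions. Moreover, let $n\in I_i$ and $j\in J_n$, let $A$ be a coset of $H_j$, and put $\alpha=|H_j|/|V_n|$. For $e=0,1$ let $A^e=\{a_n\in A,\ h^n_j=e\}$. Then:
\begin{enumerate}
\item[$(a)$] $\|\one_{A^1}\|_{X_i}^2\le\alpha$ and $\|\one_{A^0}\|_{X_{i-1}}^2\le\alpha$.
\item[$(b)$] $\|\one_{\{z_n\in L_{b_n}(A)\}}\|_{X_{i+1}}^2\le2^{-8n}$.
\item[$(c)$] $\|\one_{A^0}f\|_2^2\le q_n^{-1}\|f\|_{X_i}^2$ for $f\in X_i$, and $\|\one_{A^1}f\|_2^2\le q_n^{-1}\|f\|_{X_{i-1}}^2$ for $f\in X_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any of the spaces $\Omega_l$ consider the variables
$$
a_m\ (m\in I_l\cup I_{l+1}),\qquad z_m\ (m\in I_{l-1}).
$$
Given all the row coordinates, they are independent and uniform, and they determine the point. The same is true given all the column coordinates, once we add the variables $b_m$ to the list. In either case the labels $h^m$ that enter the definition of $\R_l$, respectively $\C_l$, are fixed by the conditioning. Conditioning further on the corresponding $c_m$ thus confines those $a_m$ to fibres of fixed linear maps, and keeps all the variables independent. The first assertion follows.

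$(a)$ We argue on $\Omega_i$ with $n$ odd; the other cases are symmetric. Given $\C_i$, the variable $a_n$ is uniform on $V_n$. Given $\R_i$, the label $h=h^n$ is known and $a_n$ is uniform on a fibre of $M_h$. If $h_j=1$, this fibre meets all cosets of $H_j$ equally, since $M_h(H_j)=Y_n$. In both cases the conditional probability of $A^1$ is at most $\alpha$.

$(b)$ Given $b_n$ and either $\R_{i+1}$ or $\C_{i+1}$, the variable $z_n$ is uniform. By Lemma \ref{block}$(b)$, $L_{b_n}(A)$ is a coset of a proper $F_n$-subspace of $Z_n$.

$(c)$ On $\Omega_i$ we have $A^0\subset\{c_n\in M_{h^n}(A),\ h^n_j=0\}$. The latter set belongs to $\R_i$ or to $\C_i$. Its measure is at most $1/q_n$ by Lemma \ref{block}$(a)$, because $c_n$ is uniform on $Y_n$ given $h^n$. Now apply \eqref{ball}. On $\Omega_{i-1}$ use $1-h^n$ in place of $h^n$.
\end{proof}

We identify algebraic tensors of cylinder functions with cylinder functions on $\Omega_0\times\Omega_1\times\Omega_2$. A point of this product contains two copies of every bit. For a finite set $\Gamma$ of bits, let $t_\Gamma$ be the indicator of the event that the two copies of each bit of $\Gamma$ agree. We write $t_m$ when $\Gamma$ consists of all bits of level at most $m$.

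\begin{proposition}\label{null}
The sequence $(t_m)$ converges in $X_0\pt X_1\pt X_2$ to a null tensor $u$.
\end{proposition}

\begin{proof}
If $\beta,\tilde\beta$ are the two copies of a bit, then $\one_{\{\beta=\tilde\beta\}}=\frac12\big(1+(-1)^\beta(-1)^{\tilde\beta}\big)$. Hence $t_\Gamma$ is an average of elementary tensors of $\pm1$-valued functions. As the $X_i$ are lattices, multiplication by $t_\Gamma$ does not increase the projective norm $\pi$.

Let $m\ge n_0+5$. We pass from $t_m$ to $t_{m+1}$ by adding one bit at a time. Suppose that $\Gamma$ contains all bits of level at most $m$, and that the new bit $\beta$ has level $m+1$. It is assigned to some $n\le m$, say $n\in I_i$. Both $\beta$ and $1-\beta$ occur among the functions $h^n_j$. Therefore $t_\Gamma-t_{\Gamma\cup\{\beta\}}$ is the sum of two terms of the form $t_\Gamma g_j$, where $g_j$ is the indicator of the event that $h^n_j=1$ on $\Omega_i$ and $h^n_j=0$ on $\Omega_{i-1}$.

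On the support of $t_\Gamma$ the copies of all coordinates of level $n$ agree, and on $\Omega_i$ they satisfy $z_n=L_{b_n}a_n$. Writing the factors in the order $i,i+1,i-1$, we get
$$
t_\Gamma g_j=t_\Gamma\sum_{A\in V_n/H_j}\one_{A^1}\otimes\one_{\{z_n\in L_{b_n}(A)\}}\otimes\one_{A^0}.
$$
The sum has $1/\alpha$ terms. By Lemma \ref{estimates}$(a)$ and $(b)$, each has norm at most $\alpha2^{-4n}$. Thus $\pi(t_\Gamma g_j)\le2^{-4n}$. Each pair $(n,j)$ is used at most once in the whole process, so
$$
\sum_{m\ge n_0+5}\pi(t_m-t_{m+1})\le\sum_n|J_n|2^{-4n}=\sum_n2^{-n}<\infty .
$$

Let $u$ be the limit. The two copies of $a_m'$ agree with probability $1/|V_m|$, so $t_m\to0$ in $L_2(\mu_0\times\mu_1\times\mu_2)$. Hence $u$ is annihilated by all products of functionals given by elements of the spaces $L_2(\mu_i)$. These separate points, and (N1) shows that $u$ is null.
\end{proof}

\section{The trilinear form}

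Functions on $\Omega_i$ may be regarded as functions on $\Omega$. We consider
$$
T(f_0,f_1,f_2)=\int_\Omega f_0f_1f_2\,d\nu .
$$

\begin{theorem}\label{bounded}
$T$ is a well defined bounded trilinear form on $X_0\times X_1\times X_2$.
\end{theorem}

We first treat functions that have little mass on every coset in $\mathcal A_n$. Put
$$
K_n=\prod_{l=1}^n|Z_l|=2^{16n(n+1)},\qquad\delta_n=2^{-n^3}.
$$
For $n\ge n_0$ we have $|J_n|\le|Z_n|\le K_n$ and $K_n^2\le1/\delta_n$. For $m\ge n_0-1$, we say that a cylinder function $f$ in the unit ball of $X_i$ is \emph{$m$-light} if
$$
\|\one_{\{a_n\in A\}}f\|_2^2\le\delta_n^{16}\qquad\text{for all }n\in I_i\text{ with }n>m\text{ and all }A\in\mathcal A_n .
$$
This property is preserved when $m$ increases and when $f$ is multiplied by the indicator of a cylinder set.

\begin{lemma}\label{light}
If $f_i\in X_i$ is $m$-light for $i=0,1,2$, then
$$
|T(f_0,f_1,f_2)|\le36\,K_m^{3/2}\prod_i\|f_i\|_2^{2/3}.
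$$
\end{lemma}

\begin{proof}
Choose $N$ such that the three functions depend only on levels up to $N$, and discard all higher levels. The spaces $\Lambda_i$, $\Omega_i$ and $\Omega$ are now finite. Let $k_i=\prod_{n\in I_i}|Z_n|$. Define a matrix $S_i$ on $\Lambda_i\times\Lambda_{i+1}$ by
$$
S_i=k_i\big(|\Lambda_i||\Lambda_{i+1}|\big)^{-1/2}f_i\quad\text{on }\Omega_i,\qquad S_i=0\quad\text{elsewhere}.
$$
Since $|\Omega|=\prod_i|\Lambda_i|/k_i$, we have $T(f_0,f_1,f_2)=\operatorname{tr}(S_0S_1S_2)$. By H\"older's inequality it suffices to prove
\begin{equation}\label{S3}
\|S_i\|_3^3\le36\,K_m^{3/2}\|f_i\|_2^2 .
\end{equation}
We fix $i$ and write $S,f,\Lambda$ for $S_i,f_i,\Lambda_i$.

\emph{Step 1: a change of basis.} Write a point of $\Lambda_{i+1}$ as $(w,z)$. Here $z=(z_n)_{n\in I_i}$ lies in $Z=\prod_{n\in I_i}Z_n$, and $w\in W$ lists all the coordinates other than $z_n''$, $n\in I_i$. In particular $w$ determines $b=b(w)=(b_n)_{n\in I_i}$. This identifies $\Omega_i$ with $\Lambda\times W$. Define $x_w\in\ell_2(\Lambda)$ by $x_w(\lambda)=(|\Lambda||W|)^{-1/2}f(\lambda,w)$. For a character $\chi=(\chi_n)$ of $Z$, let $D_{\chi,b}$ be the operator on $\ell_2(\Lambda)$ of multiplication by the $\pm1$-valued function $\prod_n\chi_n(L_{b_n}a_n)$.

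The unitary Fourier transform in $z$ turns $S$ into the matrix with columns $D_{\chi,b(w)}x_w$, indexed by $(w,\chi)$. We replace $S$ by this matrix, which has the same singular values. Since $b$ is $\R_i$-measurable, \eqref{ball} gives
\begin{equation}\label{seed}
\sum_w\|x_w\|^2g(b(w))\le\E_b\,g(b)\qquad\text{for every }g\ge0 .
\end{equation}

\emph{Step 2: compression by a projection.} Let $P$ be an orthogonal projection of rank $R\ge1$ on $\ell_2(\Lambda)$. Let $p$ be the probability on $\Lambda$ given by $p(\lambda)=P(\lambda,\lambda)/R$. Fix $E\subset\Lambda$. For fixed $b$, the operators $G_\chi=P\one_ED_{\chi,b}$ satisfy $G_\chi G_{\chi'}^*=P\one_ED_{\chi\chi',b}P$. Schur's test, applied to the block matrix $(G_\chi G_{\chi'}^*)$, gives
$$
\Big\|\sum_\chi G_\chi^*G_\chi\Big\|=\big\|(G_\chi G_{\chi'}^*)_{\chi,\chi'}\big\|\le\sum_\chi\|P\one_ED_{\chi,b}P\| .
$$
Consequently,
\begin{equation}\label{schur}
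\|P\one_ES\|_2^2\le\sum_\chi\sum_w\|\one_Ex_w\|^2\,\|P\one_ED_{\chi,b(w)}P\| .
\end{equation}

The \emph{level} of $\chi$ is the largest $n$ with $\chi_n\ne1$; the trivial character has level $0$. There are at most $K_l$ characters of level at most $l$. Each character contributes at most $\|\one_Ef\|_2^2$ to \eqref{schur}. For $\chi$ of level $n>0$ we have a second estimate. Indeed,
\begin{align*}
\E_b\|P\one_ED_{\chi,b}P\|_2^2
&=\sum_{\lambda,\lambda'\in E}|P(\lambda,\lambda')|^2\prod_{l\in I_i}\E_{b_l}\,\chi_l\big(L_{b_l}(a_l(\lambda)-a_l(\lambda'))\big)\\
&\le R^2|Z_n|\max_{A\in\mathcal A_n}p\big(E\cap\{a_n\in A\}\big).
\end{align*}
Here we used $|P(\lambda,\lambda')|^2\le R^2p(\lambda)p(\lambda')$, and Lemma \ref{block}$(c)$ for the factor $l=n$.

Call $A\in\mathcal A_n$ \emph{crowded} if $p(a_n\in A)>\delta_n^8$. Suppose that, on $E$, the variable $a_n$ avoids all crowded cosets for every $n\in I_i$ with $n>l$, where $l\ge m$. By \eqref{seed} and the Cauchy--Schwarz inequality, a character of level $n>l$ then contributes at most $R|Z_n|^{1/2}\delta_n^4$ to \eqref{schur}. Hence
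\begin{equation}\label{piece}
\|P\one_ES\|_2^2\le K_l\|\one_Ef\|_2^2+R\sum_{n>l}K_n^{3/2}\delta_n^4\le K_l\|\one_Ef\|_2^2+R\,\delta_{l+1}^2 .
\end{equation}

For $l>m$, let $E_l$ be the set of $\lambda$ for which $l$ is the largest level $n\in I_i$ such that $a_n(\lambda)$ lies in a crowded coset. Let $E_m$ be the rest of $\Lambda$. Then \eqref{piece} applies to $E_l$ for every $l\ge m$. There are at most $|J_l|\delta_l^{-8}$ crowded cosets at level $l$. As $f$ is $m$-light,
$$
K_l\|\one_{E_l}f\|_2^2\le K_l|J_l|\delta_l^{8}\le\delta_l^2\qquad(l>m).
$$
Taking square roots in \eqref{piece} and summing over $l\ge m$, we arrive at
\begin{equation}\label{kyfan}
\|PS\|_2\le K_m^{1/2}\|f\|_2+4\delta_{m+1}\sqrt R .
\end{equation}

\emph{Step 3: counting singular values.} Inequality \eqref{kyfan} also holds with any $l\ge m$ in place of $m$. Let $R(s)$ be the number of singular values of $S$ that are at least $s$, and take for $P$ the projection onto the corresponding left singular vectors. Then $s\sqrt{R(s)}\le\|PS\|_2$, and so
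$$
s^2R(s)\le4K_l\|f\|_2^2\qquad\text{whenever }l\ge m\text{ and }s\ge8\delta_{l+1}.
$$
With $R=1$, \eqref{kyfan} gives $\|S\|\le2K_m^{1/2}$. We use the last display with $l=m$ on $[8\delta_{m+1},2K_m^{1/2}]$, and with each $l>m$ on $[8\delta_{l+1},8\delta_l]$. This yields
$$
\|S\|_3^3=\int_0^\infty3s^2R(s)\,ds\le12\|f\|_2^2\Big(2K_m^{3/2}+8\sum_{l>m}K_l\delta_l\Big).
$$
Since $8\sum_{l\ge n_0}K_l\delta_l\le8\sum_{l\ge n_0}\delta_l^{1/2}\le1$, we obtain \eqref{S3}.
\end{proof}

A general function may concentrate on a coset. But of the two lattices that see this coset, one always forbids such concentration, since they use complementary labels.

\begin{proof}[Proof of Theorem \ref{bounded}]
Let first $f_i\ge0$ be cylinder functions with $\|f_i\|_{X_i}\le1$. For $n\in I_i$, call $A\in\mathcal A_n$ \emph{heavy} if $\|\one_{\{a_n\in A\}}f_i\|_2^2>\delta_n^{16}$. There are at most $|J_n|\delta_n^{-16}$ heavy cosets at level $n$. There are none if $f_i$ does not depend on that level, because $1/q_n\le\delta_n^{16}$.

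Let $f_i^{(m)}$ be obtained by setting $f_i$ to zero wherever $a_n$ lies in a heavy coset for some $n\in I_i$ with $n>m$. This function is $m$-light, and it equals $f_i$ for large $m$. Put $g^{(m)}=f_0^{(m)}f_1^{(m)}f_2^{(m)}$. Telescoping, we get
\begin{equation}\label{tele}
T(f_0,f_1,f_2)\le\int g^{(n_0-1)}d\nu+\sum_{n\ge n_0}\ \sum_{A\in\mathcal A_n\text{ heavy}}\ \int_{\{a_n\in A\}}g^{(n)}d\nu .
\end{equation}
The first term is at most $36K_{n_0-1}^{3/2}$ by Lemma \ref{light}.

Let $n\in I_i$ and let $A$ be a coset of $H_j$. We split $\{a_n\in A\}$ into $A^0$ and $A^1$. On the first part we attach $\one_{A^0}$ to $f_i^{(n)}$, and on the second we attach $\one_{A^1}$ to $f_{i-1}^{(n)}$. All the functions remain $n$-light. By Lemma \ref{estimates}$(c)$, in each case one of them has $L_2$ norm at most $q_n^{-1/2}$. So Lemma \ref{light} bounds the integral over $\{a_n\in A\}$ by $72K_n^{3/2}q_n^{-1/3}$. The double sum in \eqref{tele} is therefore at most
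$$
72\sum_{n\ge n_0}2^{3n}\,2^{16n^3}\,2^{24n(n+1)}\,2^{-8n^4/3}<\infty .
$$
Thus $T(f_0,f_1,f_2)\le C$, with $C$ independent of the functions.

Now let $f_i$ be arbitrary elements of the unit balls. Choose cylinder functions $g_{i,N}\ge0$ that converge to $|f_i|$ in $L_2(\mu_i)$. The two conditional expectations of $g_{i,N}^2$ are cylinder functions, and they converge in $L_1$ to those of $|f_i|^2$. Set $g_{i,N}$ to zero wherever one of them exceeds $4$. We obtain cylinder functions of norm at most $2$ in $X_i$ that converge to $|f_i|$ in measure. Since $\nu$ has marginals $\mu_i$, Fatou's lemma gives $\int|f_0f_1f_2|\,d\nu\le8C$.
\end{proof}

\begin{theorem}\label{main}
The spaces $\M\pt\M\pt\M$ and $\mathcal L(\ell_2)\pt\mathcal L(\ell_2)\pt\mathcal L(\ell_2)$ contain nonzero null tensors.
\end{theorem}

\begin{proof}
The three projections of a point of $\Omega$ agree on all their common bits. Hence $T(t_m)=1$ for every $m$. By Theorem \ref{bounded}, the null tensor $u$ of Proposition \ref{null} satisfies $T(u)=1$. Let $\Phi_i,\Psi_i$ be given by Proposition \ref{compl} for $X_i$. Then $(\Phi_0\otimes\Phi_1\otimes\Phi_2)u$ is null, and the form $T\circ(\Psi_0,\Psi_1,\Psi_2)$ takes the value $1$ on it. The second assertion follows because $\M$ is complemented in $\mathcal L(\ell_2)$.
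\end{proof}

\section{Operator algebras and the bidual of a symmetric tensor product}

We begin with the exact range of validity of Haagerup's theorem for von Neumann algebras.

\begin{corollary}\label{vN}
Let $\mathcal N_1,\dots,\mathcal N_k$ be nonzero von Neumann algebras. The natural map from $\mathcal N_1\pt\cdots\pt\mathcal N_k$ to the injective tensor product is one-to-one if and only if at most two of them are not subhomogeneous.
\end{corollary}

\begin{proof}
If three of them are not subhomogeneous, each of the three contains a complemented copy of $\M$. We take the tensor of Theorem \ref{main} and tensor it with the units of the other algebras.

Conversely, suppose that one factor has the AP and that the product of the others has no nonzero null element. The slices of a null tensor by functionals on that factor are null, hence zero. By the AP the tensor itself is zero. The result follows by induction from (K1) and (K2).
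\end{proof}

\begin{corollary}
The Banach $*$-algebra $\mathcal L(\ell_2)\pt\mathcal L(\ell_2)\pt\mathcal L(\ell_2)$ has no faithful $*$-representation on a Hilbert space.
\end{corollary}

\begin{proof}
A coefficient of a $*$-representation is a trilinear form
$$
(x,y,z)\mapsto\langle\sigma_1(x)\sigma_2(y)\sigma_3(z)\xi,\eta\rangle,
$$
where the $\sigma_l$ are representations of $\mathcal L(\ell_2)$. It is the pointwise limit of the bounded net of finite type forms $\langle\sigma_1(x)\,p\,\sigma_2(y)\,p\,\sigma_3(z)\xi,\eta\rangle$, where $p$ runs over the finite rank orthogonal projections. By (N2) it vanishes on every null tensor.
\end{proof}

We turn to polynomials. In degree two, factorization through a Hilbert space gives everything that the MAP gives, with no loss in the constants.

\begin{proposition}\label{two}
Suppose that every bounded bilinear form on $X^{**}$ factors through a Hilbert space. Then $\Theta_2$ is an isometry with locally $1$-complemented range. Every $P\in\mathcal P(^2X^{**})$ is the pointwise limit of a bounded net of Aron--Berner extensions of finite type polynomials.
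\end{proposition}

\begin{proof}
Fix a finite dimensional subspace $F\subset\mathcal P(^2X^{**})$, a finite set $G\subset X^{**}$ and $0<\varepsilon<1$. Applying the hypothesis to a basis of $F$, we find a Hilbertian seminorm $h\le c\|\cdot\|$ on $X^{**}$, with $c\ge1$, such that $|\check P(x,y)|\le\|P\|h(x)h(y)$ for all $P\in F$. For $t\ge1$ put
$$
|x|=\inf\{\|y\|+t\,h(x-y):\ y\in X^{**}\}.
$$
Then $|x|\le\|x\|$ and $h(x)/c\le|x|\le t\,h(x)$. If $|x|<1$ and $P\in F$, then $|P(x)|\le(1+2c/t+1/t^2)\|P\|$. We fix $t$ so that this factor is at most $1+\varepsilon$.

Let $E$ be the Banach space associated with the seminorm $|\cdot|$, and let $Q:X^{**}\to E$ be the canonical contraction. Each $P\in F$ equals $P_E\circ Q$, where $P_E\in\mathcal P(^2E)$ depends linearly on $P$ and $\|P_E\|\le(1+\varepsilon)\|P\|$. The space $E$ is isomorphic to a Hilbert space. Being reflexive with the AP, it has the MAP, by a theorem of Grothendieck (see \cite{DF}). So there is a contraction $S$ from $E$ to a finite dimensional subspace $E_0$ with $\|SQx-Qx\|\le\varepsilon$ for $x\in G$.

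By local reflexivity, $\mathcal L(X,E_0)^{**}=\mathcal L(X^{**},E_0)$ isometrically. Goldstine's theorem then gives a contraction $S_0:X\to E_0$ with $\|S_0^{**}x-Qx\|\le2\varepsilon$ for $x\in G$. The map $P\mapsto P_E\circ S_0$ is linear from $F$ to $\mathcal P(^2X)$ and has norm at most $1+\varepsilon$. Its values are of finite type. Their Aron--Berner extensions $P_E\circ S_0^{**}$ converge pointwise to $P$ as $F$ and $G$ increase and $\varepsilon\to0$.

Take weak$^*$ limits along an ultrafilter that refines this order. We obtain a linear contraction $\Xi:\mathcal P(^2X^{**})\to\mathcal P(^2X)^{**}$ with $\Theta_2^*\Xi=\mathrm{id}$. In particular $\Theta_2$ is an isometry.
\end{proof}

\begin{theorem}\label{poly}
Let $\A$ be a $C^*$-algebra, and consider the following statements.
\begin{enumerate}
\item[$(i)$] $\Theta_k:\st\A^{**}\to(\st\A)^{**}$ is an isometry with locally $1$-complemented range.
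\item[$(ii)$] $\Theta_k$ is injective.
\item[$(iii)$] The finite type polynomials are dense in $\mathcal P(^k\A^{**})$ for the topology of uniform convergence on compact sets.
\end{enumerate}
For $k=2$ all three hold. For $k\ge3$, each of them holds if and only if $\A$ is subhomogeneous.
\end{theorem}

\begin{proof}
For bounded nets of polynomials, pointwise convergence implies uniform convergence on compact sets. So the case $k=2$ follows from (K2) and Proposition \ref{two}. If $\A$ is subhomogeneous, then $\A^{**}$ has the MAP. This gives $(iii)$ directly, and $(i)$ and $(ii)$ by (K4).

Suppose that $k\ge3$ and that $\A$ is not subhomogeneous. The direct sum of $k$ copies of $\M$ is injective and embeds normally in $\M$. By (K1) there are therefore normal embeddings $\iota_1,\dots,\iota_k:\M\to\A^{**}$ and contractions $E_1,\dots,E_k:\A^{**}\to\M$ with $E_l\iota_l=\mathrm{id}$ and $E_l\iota_{l'}=0$ for $l\ne l'$. By Corollary \ref{vN} there are a null tensor $w$ in the $k$-fold projective tensor product of $\M$ and a bounded $k$-linear form $U$ with $U(w)=1$. Let $v\in\st\A^{**}$ be the symmetrization of $(\iota_1\otimes\cdots\otimes\iota_k)w$, so that
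$$
\langle P,v\rangle=\big(\check P\circ(\iota_1,\dots,\iota_k)\big)(w)\qquad\text{for }P\in\mathcal P(^k\A^{**}).
$$
The polynomial $P_0(x)=U(E_1x,\dots,E_kx)$ satisfies $\langle P_0,v\rangle=1/k!$, while every polynomial of finite type vanishes on $v$. We can write $v=\sum_j\lambda_j\otimes^kx_j$ with $\sum_j|\lambda_j|<\infty$ and $x_j\to0$. So $P\mapsto\langle P,v\rangle$ is continuous for uniform convergence on compact sets, and $(iii)$ fails.

Now let $P\in\mathcal P(^k\A)$. By (K3), $\langle\overline P,v\rangle=U'(w)$ for a bounded, separately normal $k$-linear form $U'$ on $\M$. Let $\Pi_n$ be the projection of $\M$ onto its first $n$ summands. Then
$$
U'(x_1,\dots,x_k)=\lim_{n_1}\cdots\lim_{n_k}U'(\Pi_{n_1}x_1,\dots,\Pi_{n_k}x_k).
$$
The forms on the right are uniformly bounded and of finite type. Applying (N2) $k$ times, we get $U'(w)=0$. Thus $\Theta_k(v)=0$ although $v\ne0$, and both $(ii)$ and $(i)$ fail.
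\end{proof}

\begin{remark}\rm
For $\A=\mathcal K(\ell_2)$ and $k=3$, the proof gives a single cubic polynomial $P_0$ on $\mathcal L(\ell_2)$ that is not a limit, uniformly on compact sets, of sums of a finite type polynomial and an Aron--Berner extension from $\mathcal K(\ell_2)$. In particular $P_0$ is not a pointwise limit of a bounded net of such sums, and it does not belong to the range of $\Theta_3^*:\mathcal P(^3\mathcal K(\ell_2))^{**}\to\mathcal P(^3\mathcal L(\ell_2))$.
\end{remark}

The tensor of Theorem \ref{main} involves only countably many elements of $\M$. It remains null and nonzero over the $C^*$-algebra that they generate, so there is also a separable example. By \cite{dL} there are exact $C^*$-algebras without the AP, and we do not know whether they can serve as well.

\begin{question}
Is there an exact $C^*$-algebra $\A$ such that $\A\pt\A\pt\A$ contains a nonzero null tensor?
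\end{question}

\end{document}
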